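\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\def\la{\langle}
\def\ra{\rangle}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Tr{\mathop{\rm Tr}\nolimits}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\em Proof. }}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{center}
\subsection*{The magnetic reorientation transition in thin ferromagnetic films treated without decoupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the field-induced reorientation of Heisenberg films of any spin $S\ge1$, with no approximation for either the exchange $J$ or the single-ion anisotropy $K$. The Stoner--Wohlfarth curve with anisotropy field $(2S-1)K$ is proved to bound the perpendicular magnetization at all couplings and temperatures. It becomes exact as $K/J\to0$ when $T\ll\sqrt{JK}/\ln(J/K)$. For strong anisotropy and low temperature the reorientation field is of order $K(J/K)^{1/(2S)}$, far below the value given by the rotated-frame Green's function theories.
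\end{abstract}

\subsection*{1. Introduction}

An in-plane field turns the magnetization of a film with a perpendicular easy axis, until the perpendicular component disappears at a reorientation field $B_R$. The most successful analytic description of this transition is Green's function theory in a rotated frame. In Refs.~\cite{SKN,PPS} both the exchange and the anisotropy terms are decoupled. Fr\"obrich and Kuntz \cite{FK} avoid decoupling the anisotropy by introducing higher-order Green's functions. They keep a generalized RPA for the exchange, drop the Green's functions that do not conserve the rotated magnetization, and fix the angle by an approximate condition. Their curves agree well with Quantum Monte Carlo data \cite{QMC} for $K\le0.2J$, and they leave open how accurate the theory is for large $K$. When the rotated magnetization is saturated, all three theories reduce to the Stoner--Wohlfarth condition \cite{SW} with $B_R=(2S-1)K$, whatever the value of $J$.

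Rigorous results are scarce, because the quantum ferromagnet is not reflection positive \cite{Speer}. Kennedy \cite{Ken} proved order for arbitrarily small exchange anisotropy in zero field. Low-temperature expansions \cite{DFF} cover small quantum perturbations of classical models. The recent proof of spontaneous magnetization in the isotropic model \cite{OAI} concerns three or more dimensions. Mean-field criteria for the absence of order in a transverse field are known for Ising exchange \cite{MW}. To our knowledge, no rigorous result locates $B_R$ for a Heisenberg film.

In this paper we obtain three such results: an upper bound on the reorientation curve for all parameters, the exact limiting curve for weak anisotropy, and the order of magnitude of $B_R$ for strong anisotropy. We combine the loop representation of the exchange \cite{Toth,AN} with the random-cluster representation of the transverse-field Ising model \cite{AN,BG}. Once the exchange events are fixed, the film is an Ising ferromagnet and correlation inequalities apply. The main work is to control the distribution of those events locally. That fast stirring leads to mean-field behaviour is known for particle systems \cite{DN}, and we borrow from that field the idea of a superexponential replacement estimate \cite{KOV}.

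\subsection*{2. The random-cluster formalism}

The film consists of a fixed number $n\ge1$ of $L\times L$ layers of the simple cubic lattice, periodic in the plane. Its Hamiltonian is that of Ref.~\cite{FK},
\begin{equation}
{\cal H}=-J\sum_{\la kl\ra}{\bf S}_k\cdot{\bf S}_l-K\sum_k(S_k^z)^2-\sum_k(BS_k^x+hS_k^z),
\end{equation}
where each bond is counted once, $J,K>0$ and $B,h\ge0$. We write
\[
N=2S,\qquad B_K=(2S-1)K,\qquad \lambda=J/2,\qquad \beta=1/T .
\]
Let $f$ be the free energy divided by $NnL^2$, in the limit $L\to\infty$. The normalized magnetizations and the reorientation field are
\[
m_z=-2\,\partial_hf|_{h=0+},\qquad m_x=-2\,\partial_Bf|_{h=0},\qquad B_R=\sup\{B:m_z>0\},
\]
with either one-sided derivative in $m_x$. We work at $T>0$. All bounds are uniform as $T\to0$ and extend to $T=0$ by the concavity of $f$.

\head{The representation.}
Write each spin as the symmetric product of $N$ spins $1/2$, called {\em constituents}. Let $\Lambda$ be the set of all constituents, $|U|$ their number in a region $U$, and $|v-w|$ the maximum-norm distance in the plane. Up to a constant,
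\begin{equation}
{\cal H}=H_\Lambda+H',\qquad H_U=\lambda\sum_{v\sim w\ {\rm in}\ U}(1-P_{vw}),
\end{equation}
\[
H'=-\frac K2\sum_{(vv')}\sigma_v^z\sigma^z_{v'}-\frac12\sum_v(B\sigma_v^x+h\sigma_v^z).
\]
Here $P_{vw}$ is the transposition, $v\sim w$ runs over pairs on neighbouring sites, and $(vv')$ over pairs on the same site.

Let $\P_0$ be the law of the following independent Poisson processes on the time circle $[0,\beta)$:
\begin{itemize}
\item {\em swaps} at rate $\lambda$ on each pair $v\sim w$;
\item {\em links} at rate $K$ on each pair $(vv')$;
\item {\em cuts} at rate $B/2$ and {\em ghost marks} at rate $h$ on each constituent.
\end{itemize}
It also includes a uniform permutation of each site's constituents at time 0, which projects onto spin $S$. The swaps and permutations, together denoted by $\omega$, arrange $\Lambda\times[0,\beta)$ into closed {\em lines}. Severing the lines at the cuts and joining them at the links gives {\em clusters}. Let $k$ be the number of clusters without a ghost mark.

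Expand $\Tr e^{-\beta\cal H}$ in the operators $P_{vw}$, $(1+\sigma^z_v\sigma^z_{v'})/2$, $1+\sigma^x_v$ and $(1+\sigma^z_v)/2$. This gives the measure
\begin{equation}
d\P=2^k\,d\P_0/\E_0 2^k .
\end{equation}
The $\sigma^z$-correlations are obtained by giving the value $+1$ to the clusters with a ghost mark and independent uniform signs to the others. We use two standard facts.

\smallskip\noindent
(F1) Adding one event changes $k$ by at most one. The conditional intensities of swaps, links, cuts and ghost marks therefore lie in $[\lambda/2,2\lambda]$, $[K/2,K]$, $[B/2,B]$ and $[h/2,h]$. Bounds on conditional intensities imply stochastic bounds by the corresponding Poisson processes \cite{GK}.

\smallskip\noindent
(F2) Given $\omega$, the model is a continuous-time limit of Ising ferromagnets. The Griffiths inequalities hold. Its random-cluster measure increases (more links, fewer cuts) when $K$ is raised, $B$ is lowered, or connections are added at the boundary \cite{Gri}.

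\head{Blocks and windows.}
The rest of this section is needed only for weak anisotropy. We set $K=1$, fix $0<B_1<B'<B_K$, and assume
\begin{equation}
J\to\infty,\qquad T\ln J/\sqrt J\to0,\qquad 0\le B\le B_1. \label{regime}
\end{equation}
The symbol $o(\cdot)$ refers to this limit and is uniform in $B$. Unless stated otherwise, $C,c>0$ depend only on $S,n,B_1,B'$. Further constants, independent of $J,T,B,h,L$, will be chosen in the order $\epsilon,C_1,\kappa,\delta_1,\eta,\delta_2$. The first of these is a sufficiently small number depending only on $S,n,B_1,B'$.

Put $\tau=\min(\beta,1/\epsilon)$. Let $I$ be the whole time circle if $\tau=\beta$, and the interval $(0,\tau)$ otherwise. Divide the film into square {\em blocks} $Q$ of full thickness and side $R=\lceil\sqrt{\lambda/\kappa}\,\rceil$, where $\kappa\le1$, and take $L$ to be a multiple of $7R$. The {\em volume} of a set of line pieces is their total length. Thus $Q\times I$ has volume $V=\tau|Q|$, which tends to infinity.

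Let $Q^j$ be the concentric square of $j\times j$ blocks, and let $Q^-$ be $Q$ with a margin $\lceil\epsilon R\rceil$ removed. Each block has two {\em windows} $(G,U)$: the inner one $(Q^-,Q)$ and the outer one $(Q^3,Q^5)$. For a window we define the following.
\begin{itemize}
\item A {\em strand} is a maximal piece of line in $U\times I$ that meets $G\times I$. The cuts divide the strands into {\em segments}. A {\em colouring} $\sigma$ assigns $\pm1$ to each segment.
\item $Y_\circ$ is the number of closed lines inside $U\times I$.
\item $Y_\times$ is the number of maximal pieces of line in $(U\setminus G)\times I$ that join the inner and outer boundaries of this annulus.
\item $X$ is the number of strands plus the number of cuts in $U\times I$. It bounds the number of segments.
\end{itemize}
A strand is closed, enters from outside $U$, or starts at the lower end of $I$. Hence
\begin{equation}
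\#\,{\rm strands}\le Y_\circ+Y_\times+\epsilon\tau|U|. \label{strands}
\end{equation}

\head{Lemma 1.} {\em (a) For a rectangle $U$ with sides at least 2, and $r\ge1$,
\[
\sum_{v,w\in U,\ |v-w|\le r}(1-P_{vw})\le Cr^4H_U/\lambda .
\]
(b) Let $U$ be a disjoint union of rectangles with sides at least $\epsilon R$. Let $\Tr_q$ be the trace with a fixed number $q$ of states per constituent. Then $\ln\Tr_qe^{-\tau H_U/2}=o(\tau|U|)$.}

\pf (a) Along a path $v=v_0,\dots,v_j=w$ one has $\|(1-P_{vw})\psi\|\le2\sum_i\|(1-P_{v_iv_{i+1}})\psi\|$. Hence $1-P_{vw}\le4j\sum_i(1-P_{v_iv_{i+1}})$. Use paths that follow the axes in turn. They have length at most $Cr$, and each bond lies on at most $Cr^3$ of them.

(b) We follow the argument for $q=2$ in Ref.~\cite{CGS}. Divide $U$ into cells with sides between $\ell$ and $2\ell$, and drop the bonds between cells. Consider a cell with $d$ constituents and a Young diagram whose first row has length $d-j$. The content formula gives $\sum_{v<w}(1-P_{vw})\ge dj/2$, so by (a) the energy is at least $c\lambda j/\ell^2$. By Schur--Weyl duality, the states with a given $j$ span a space of dimension at most $(d+1)^{q^2}d^j$. Choose $\ell^2$ to be a small multiple of $\tau\lambda/\ln(\tau\lambda)$, so that $\ell=o(R)$. The trace over a cell is then at most $2(d+1)^{q^2}$. The logarithm of the full trace is at most $Cq^2|U|\ln^2(\tau\lambda)/(\tau\lambda)$, which is $o(\tau|U|)$ by (\ref{regime}).\done

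\head{Estimates for free stirring.}
Let $D_{vw}=(1-\sigma_v\sigma_w)/2$, $r=\lfloor\delta R\rfloor$ and $n_r=Nn(2r+1)^2$. We measure the disagreement of colours on a site and within distance $r$ by
\[
W_0=\frac2{N-1}\sum_{(vv')\ {\rm in}\ G}D_{vv'},\qquad
W_r=\frac1{n_r}\sum_{v\in G}\ \sum_{w\in G,\,|v-w|\le r}D_{vw}.
\]

\head{Lemma 2.} {\em Consider either window under $\P_0$, with cuts of any rate at most $B_K$. For fixed $a>0$,
\begin{equation}
\E_0e^{aY_\circ}\le e^{o(V)},\quad
\E_0(\cosh a)^{Y_\times}\le e^{Ca^2\kappa V/\epsilon^2+o(V)},\quad
\E_0e^{aX}\le e^{C(a,\epsilon)V}. \label{mom}
\end{equation}
For every $A$ there is $\delta_0(A,\epsilon,\kappa)>0$ with the following property. For fixed $\delta\le\delta_0$ and large $J$, with probability at least $1-e^{-AV}$, every colouring satisfies}
\begin{equation}
\int_IW_r\,dt\le(1+\epsilon)\int_IW_0\,dt+\delta^{3/2}V. \label{repl}
\end{equation}

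\pf Closed lines occur only if $\tau=\beta$. They remain lines when the swaps leaving $U$ are ignored. Thus $\E_0q^{Y_\circ}\le\Tr_qe^{-\tau H_U}$, and Lemma 1(b) gives the first bound.

Now sever the lines at the cuts and where they leave $U\times I$, and colour the pieces independently and uniformly. A cut or a boundary swap at $v$ acts on the colours as the projector $p_v=(1+\sigma_v^x)/2$. Let $b_v$ be the total rate of these events. For a function $W$ of the colours, the Feynman--Kac formula gives
\begin{equation}
\E_0\,e^{\int_IWdt}\le\Tr\Big[\Pi\, e^{\tau(W-H_U-\sum_vb_v(1-p_v))}\Big]\le\Tr e^{\tau(W-H_U)}. \label{FKac}
\end{equation}
Here the orthogonal projector $\Pi$ is the on-site symmetrizer if $\tau=\beta$, and $\prod_vp_v$ otherwise. The middle expression differs from the left one only by a factor 2 for each closed uncut line.

For the second bound, apply this construction to the annulus, without cuts, and use a twist as in Ref.~\cite{KT}. Let $g$ be a function of the site that equals 0 on the outer boundary and 1 on the inner one, with gradient at most $C/(\epsilon R)$. Weight each move of a colour $\sigma$ from $v$ to $w$ by $e^{a\sigma(g_w-g_v)}$. Averaging over the colour of a piece gives $\cosh a(g_{\rm end}-g_{\rm start})$, so the total weight is at least $(\cosh a)^{Y_\times}$. The Hermitian part of a weighted transposition is at most $P_{vw}+Ca^2/(\epsilon R)^2$. By the Trotter formula and H\"older's inequality, $\|e^{\cal L}\|_1\le\Tr e^{({\cal L}+{\cal L}^*)/2}$ for any matrix $\cal L$. The expectation is therefore at most $e^{Ca^2\lambda\tau/\epsilon^2}\Tr e^{-\tau H_{U\setminus G}}$. Since $\lambda\tau\le\kappa V$, this proves the second bound. The third follows from the first two, (\ref{strands}), the Poisson law of the cuts and H\"older's inequality.

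For (\ref{repl}), let $v'\ne v$ be on the site of $v$, and let $w\ne v$. Then $D_{vw}=P_{v'w}D_{vv'}P_{v'w}$, so $\|D_{vw}\psi\|\le\|D_{vv'}\psi\|+\|(1-P_{v'w})\psi\|$. Squaring, summing and using Lemma 1(a), we obtain the operator inequality
\[
W_r-(1+\epsilon)W_0\le C\delta^2H_U/(\epsilon\kappa).
\]
Take $W=c\epsilon\kappa\delta^{-2}\,[W_r-(1+\epsilon)W_0]\le H_U/2$ in (\ref{FKac}). By Lemma 1(b), the random colouring violates (\ref{repl}) with probability at most $\exp(-c\epsilon\kappa\delta^{-1/2}V+o(V))$. Any given colouring is drawn with probability at least $2^{-X}$. The probability that some colouring violates (\ref{repl}) is therefore at most
\[
\P_0(X>C'V)+2^{C'V}\exp\big(-c\epsilon\kappa\delta^{-1/2}V+o(V)\big).
\]
Choose $C'$ large and then $\delta$ small.\done

\head{Transfer to the interacting measure.}
Call a block {\em good} if $\omega$ has the following properties.
\begin{itemize}
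\item[(G1)] In the inner window, $Y_\circ+Y_\times\le\epsilon^2V$.
\item[(G2)] The outer window has at most $C_1V$ strands.
\item[(G3)] For independent Poisson cuts of rate $B_1$, the probability given $\omega$ that some colouring violates (\ref{repl}) is at most $e^{-(B_K+2)V}$. This is required for the inner window with $\delta=\delta_1$ and for the outer one with $\delta=\delta_2$.
\end{itemize}

\head{Lemma 3.} {\em There are $C_1,\kappa,\delta_0$ such that, for fixed $\delta_1,\delta_2\le\delta_0$, the $\P$-probability that none of $j$ given blocks is good is at most $o(1)^j$, uniformly in $j,h,L$.}

\pf Let $\cal D$ be a union of sets $Q\times I$, and $k_{\cal D}$ the number of clusters that meet it. Let $k'$ count the ghost-free clusters that do not meet $\cal D$. Then $k'\le k\le k'+k_{\cal D}$, and $k'$ does not depend on the events inside $\cal D$. For $F\ge0$ depending only on the events inside $\cal D$, it follows that
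\begin{equation}
\E\big[F\,2^{-k_{\cal D}}\big]\le\E_0\big[F\,2^{k'}\big]/\E_02^{k'}=\E_0F. \label{transfer}
\end{equation}
Let $X_Q$ be the variable $X$ for the outer window of $Q$. Then $k_{\cal D}$ is at most the sum of $X_Q$ over the blocks of $\cal D$.

Call $Q$ {\em flagged} if it is not good or if $X_Q>C_1V$. Put $F_Q=2^{X_Q+49C_1V}{\bf 1}(Q\ {\rm flagged})$, which depends only on the events in $Q^7\times I$. We claim that $\E_0F_Q^{49}\le2e^{-V}$ for suitable constants. On $\{X_Q>C_1V\}$ we have $F_Q^{49}\le e^{2451X_Q-C_1V}$, so by (\ref{mom}) the choice $C_1=C(2451,\epsilon)+1$ handles this part. On the complement, (G2) holds and $F_Q^{49}\le e^{2450C_1V}$. It then suffices that (G1) and (G3) fail with $\P_0$-probability at most $e^{-AV}$ for a large enough $A$. For (G1) this follows from (\ref{mom}), with $a$ large and then $\kappa$ small. For (G3) it follows from Lemma 2 and Markov's inequality, which fixes $\delta_0$.

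Call two blocks adjacent if one lies in the square $Q^7$ of the other. Suppose that the $j$ given blocks are flagged, and let $\cal B$ be the union of their flagged components. Take ${\cal D}=\bigcup_{Q\in\cal B}Q^7\times I$. The blocks of $\cal D$ outside $\cal B$ are not flagged, so $2^{-k_{\cal D}}\prod_{Q\in\cal B}F_Q\ge1$. The blocks fall into 49 classes, within each of which the $F_Q$ are independent under $\P_0$. By (\ref{transfer}) and H\"older's inequality, a given $\cal B$ occurs with probability at most $(2e^{-V})^{|{\cal B}|/49}$. There are at most $C^i$ possible sets $\cal B$ with $i$ blocks. Summing over $i\ge j$ completes the proof.\done

\head{Percolation.}
Let $u$ be the fraction of $Q\times I$ that is connected to a ghost mark.

\head{Lemma 4.} {\em There is $\eta>0$ such that $\liminf_{L\to\infty}\P(u\ge\eta)\ge1-o(1)$, uniformly in $h>0$.}

\pf Fix $\omega$ and put $K'=B'/B_K<1$. Let $\xi_Q$ be the random-cluster model on $Q\times I$ with the lines severed at the boundary, with field $B_1$, with links of rate $K'$ in $Q^-$ only, and without ghost marks. Split the links of the film into two types, of rates $K'$ and $1-K'$. By (F1) and (F2), the configuration dominates the superposition of three independent objects: the family of independent $\xi_Q$, Poisson {\em extra links} of rate $(1-K')/2$, and Poisson ghost marks of rate $h/2$. We work with this superposition. By (F1) we can enlarge its cuts, independently in each block, to a Poisson process $\chi$ of rate $B_1$.

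Let $\alpha=\epsilon^2/(4B_K)$. Call $(v,t)\in Q^-\times I$ {\em steady} if its line stays in $Q$ and avoids $\chi$ at all times $t'\in(0,\tau)$ with $|t'-t|\le\alpha\tau$. In a good block, at most $Y_\times\le\epsilon|Q|$ of the points at time $t$ leave $Q$ in this time range. The mean number of points of $\chi$ in $Q$ in this range is at most $\epsilon|Q|/2$. By the law of large numbers, with probability $1-o(1)$,
\begin{equation}
\mbox{at every time, at most $2\epsilon|Q|$ points of $Q^-$ are unsteady.} \label{steady}
\end{equation}

{\em Step 1: in a good block, $\xi_Q$ has a cluster of volume at least $\eta V$ with probability $1-o(1)$.} We use the inner window. Let $\nu_0$ be the law of independent spins $1/2$ in the transverse field $B_1$, one along each strand. The spin law of $\xi_Q$ is $\nu\propto e^\Phi\nu_0$, where
\[
\Phi=\frac{K'}2\int_I\sum_{(vv')\ {\rm in}\ G}\sigma_v\sigma_{v'}\,dt=\frac{B'}4\int_I(|G|-2W_0)\,dt .
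\]
As a trial law, add to $\nu_0$ the longitudinal field $B'm$ on all strands, where $m^2=1-(B_1/B')^2$. The $2\times2$ transfer matrix shows that the log-partition function of a strand of length $\ell$ rises by $\ell(B'-B_1)/2+O(1)$. It also shows that the trial magnetization satisfies $\int|\la\sigma\ra-m|\,dt=O(1)$ along the strand. Trial correlations are at least the products of the magnetizations, by (F2). By (\ref{strands}) and (G1) there are at most $2\epsilon V$ strands, of total length $(1-O(\epsilon))V$. Jensen's inequality gives
\[
\ln\nu_0(e^\Phi)\ge\Big[\frac{B'-B_1}2-\frac{B'm^2}2+\frac{B'm^2}4-C\epsilon\Big]V=(\gamma-C\epsilon)V\ge\frac{\gamma V}2,
\]
where $\gamma=(B'-B_1)^2/(4B')$. Hence $\nu(\Phi\le\gamma V/4)\le e^{-\gamma V/4}$.

Relative to a uniform colouring of the segments cut by a Poisson process of rate $B_1$, the density of $\nu$ is at most $2^{Y_\circ}e^\Phi\le e^{(B_K+1)V}$. By (G3), inequality (\ref{repl}) holds with $\nu$-probability $1-o(1)$. Consequently, for small $\epsilon$ and $\delta_1$ and with probability $1-o(1)$,
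\begin{equation}
\Psi:=\frac1{n_rV}\int_I\sum_{v,w\in G,\,|v-w|\le r}\sigma_v\sigma_w\,dt\ \ge\ \frac\gamma{B'}-2\epsilon-C\delta_1\ \ge\ c_1:=\frac\gamma{2B'} . \label{psi}
\end{equation}

Suppose now that (\ref{steady}) holds and all clusters have volume below $\eta V$. At any time a cluster contains at most $\eta|Q|/\alpha$ steady points, since each contributes a volume of at least $\alpha\tau$. The mean of $\Psi$ given $\xi_Q$ and $\chi$ is then at most $4\epsilon+\eta/(\alpha\delta_1^2)$. This is at most $c_1/2$ if $\epsilon\le c_1/16$ and $\eta=c_1\alpha\delta_1^2/4$. Since $\Psi\ge-1$, the event $\Psi<c_1$ then has conditional probability at least $c_1/(2+2c_1)$. By (\ref{psi}), the supposition has probability $o(1)$.

{\em Step 2: expansion.} We use the outer window of a good block, cut by $\chi$. With probability $1-o(1)$ there are at most $C_2V$ segments, where $C_2=C_1+26B_K$, and both (\ref{steady}) and (\ref{repl}) hold. Assume this. Let $|s|$ be the volume of a segment $s$ in $G\times I$, and $w(s,s')$ the total time for which $s$ and $s'$ share a site of $G$. Extend both additively to sets of segments. Note that $\sum_{s'}w(s,s')\le N|s|$. We claim that, for a constant $c_2>0$ independent of $J$,
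\begin{equation}
w({\cal A},{\cal A}^c)\ge c_2V\quad{\rm whenever}\quad \eta V/2\le|{\cal A}|\le9V-\eta V/2. \label{expand}
\end{equation}

Colour $\cal A$ with $+$ and the rest with $-$, and let $\rho(t)$ be the fraction of $+$ in $G$. Tile $G$ by cells with sides between $r/4$ and $r/2$. Join two uniformly chosen constituents by a chain of uniformly chosen constituents in adjacent cells, following the axes. A given pair of adjacent cells is used with probability at most $C\delta_2$. If the ends of the chain disagree, then so does some consecutive pair. This gives
\begin{equation}
W_r\ge c\,\delta_2|G|\,\rho(1-\rho). \label{iso}
\end{equation}

By (\ref{steady}), at least $|G|/18$ lines keep their colour and remain in $G$ over a time $\alpha\tau$. Thus $|\rho(t)-\rho(t')|\le17/18$ for $|t-t'|\le\alpha\tau$. Call $t$ mixed if $\eta/40<\rho(t)<1-\eta/40$. If $\rho$ leaves this range on both sides, the mixed times fill an interval of length at least $\alpha\tau$. Otherwise they form a fraction at least $\eta/40$ of $I$, because the mean of $\rho$ lies between $\eta/18$ and $1-\eta/18$. In both cases (\ref{iso}) and (\ref{repl}) give
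\[
2\int_IW_0\,dt\ge\big(c(\alpha,\eta)\,\delta_2-\delta_2^{3/2}\big)V .
\]
Fix $\delta_2$ so small that the right side is positive. Since $w({\cal A},{\cal A}^c)=\frac{N-1}2\int_IW_0\,dt$, this proves (\ref{expand}).

{\em Step 3: joining the clusters.} This is a sprinkling argument in the spirit of Ref.~\cite{ABS}. Take two good blocks that share a side and contain clusters as in Step 1. In the outer window of the first block, let $\cal A$ and ${\cal A}'$ be the sets of segments that meet the largest cluster of the first and of the second block. Both have volume at least $\eta V$. If they overlap, the clusters are already joined, so assume that they are disjoint.

Call $s$ short if $|s|\le\ell_0$. A point lies in a segment that is not short with probability at most $2e^{-B_1\ell_0/2}$. For large fixed $\ell_0$, such segments have total volume at most $c_2V/(4N)$, except with arbitrarily small probability. Put $c_3=c_2/(4C_2)$ and
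\[
{\cal A}_0={\cal A},\qquad{\cal A}_{j+1}={\cal A}_j\cup\{s\ {\rm short}:\ w(s,{\cal A}_j)\ge c_3\}.
\]
While (\ref{expand}) applies, the segments not added account for at most $c_2V/2$ of $w({\cal A}_j,{\cal A}_j^c)$. Each step thus adds a volume of at least $c_2V/(2N)$. After $j_1=\lceil18N/c_2\rceil$ steps, a volume of at most $\eta V/2$ is left. So ${\cal A}_{j_1}$ contains at least $\eta V/(2\ell_0)$ segments of ${\cal A}'$.

Let each $s\in{\cal A}_{j+1}\setminus{\cal A}_j$ choose uniformly one of its extra links to ${\cal A}_j$, if it has one. These choices are independent, and each exists with probability at least $p=1-e^{-(1-K')c_3/2}$. Let $Z$ count the segments of ${\cal A}'\cap{\cal A}_{j_1}$ whose chain of choices reaches $\cal A$. Its mean is at least $p^{j_1}\eta V/(2\ell_0)$.

The probability that $s$ chooses $s'$ is at most $w(s,s')$, and $\sum_sw(s,s')\le N\ell_0$ for short $s'$. The mean number of chains through a given segment outside $\cal A$ is therefore at most $C_3=\sum_{j\le j_1}(N\ell_0)^j$. Two chains are independent until they meet, so ${\rm Var}\,Z\le C_3^2C_2V$. By Chebyshev's inequality, $Z=0$ has probability $O(1/V)$. As $\ell_0$ is arbitrary, the two clusters are joined with probability $1-o(1)$.

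{\em Step 4.} Call a bond of the block lattice open if the largest clusters of its two blocks have volume at least $\eta V$ and are joined as in Step 3. Given $\omega$, these events have a finite range of dependence, and they have probability $1-o(1)$ between good blocks. Together with Lemma 3, this shows that any $j$ given bonds are all closed with probability at most $o(1)^j$. By the Peierls argument, with probability $1-o(1)$ the block $Q$ belongs to an open cluster of diameter at least $L/(10R)$. The corresponding cluster of lines has a volume that diverges with $L$. It therefore carries a ghost mark with probability tending to one.\done

\subsection*{3. Results}

We begin with the bound that holds for all parameters. For $B,h>0$ let $\theta\in(0,\pi/2)$ solve the Stoner--Wohlfarth condition
\begin{equation}
B\cos\theta-h\sin\theta=B_K\sin\theta\cos\theta. \label{angle}
\end{equation}
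The solution is unique, because $B/\sin\theta-h/\cos\theta$ is strictly decreasing. Equation (\ref{angle}) is the angle condition of Refs.~\cite{SKN,PPS,FK} at saturation. We write $b=\min(B/B_K,1)$.

\head{Theorem 1.} {\em On every finite graph with couplings $J_{kl}\ge0$, and at every temperature, $\la S_k^z\ra\le S\cos\theta$. In particular, every film satisfies}
\begin{equation}
m_z\le\sqrt{1-b^2},\qquad B_R\le(2S-1)K. \label{upper}
\end{equation}

\pf It suffices to prove the bound for fixed $\omega$. Expectations are then normalized traces of time-ordered products of permutations and factors $e^{-tH'}$. At a point $(v,t)$ put $z=\la\sigma_v^z\ra$, $x=\la\sigma_v^x\ra$ and $y=\la\sigma_v^z\sigma_v^x\ra$. These are continuous along the lines. Commuting with $H'$ gives, between swaps,
\begin{equation}
\dot z=By,\qquad \dot y=Bz-hx-K\sum_{v'}\la\sigma_v^x\sigma_{v'}^z\ra , \label{eom}
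\end{equation}
where $v'$ runs over the other $N-1$ constituents of the site.

Sever the line at $(v,t)$, and let $\sigma,\tilde\sigma$ be the spins at the two loose ends. Denote their joint weights by $p_{\pm\pm}$, normalized so that $p_{++}+p_{--}=1$. Then $z=p_{++}-p_{--}$, $x=p_{+-}+p_{-+}$ and $|y|=|p_{+-}-p_{-+}|$. In the severed model, the second Griffiths inequality shows that $\sigma$ is positively correlated with $\tilde\sigma$, and $\sigma_{v'}$ with $\sigma\tilde\sigma$. These two statements read
\[
x^2-y^2\le1-z^2,\qquad \la\sigma_v^x\sigma_{v'}^z\ra\le x\,\la\sigma_{v'}^z\ra .
\]
Now take a point where $z$ is maximal over all lines. There $y=0$, and the right derivative of $y$ is not positive. Equation (\ref{eom}) yields
\[
Bz\le x(h+B_Kz)\le\sqrt{1-z^2}\,(h+B_Kz),
\]
that is, $z\le\cos\theta$. Letting $h\to0$ gives (\ref{upper}).\done

For weak anisotropy this bound is attained.

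\head{Theorem 2.} {\em Fix $S\ge1$ and $n$. Let $K/J\to0$ and $T\ln(J/K)/\sqrt{JK}\to0$. Then, uniformly in $B\ge0$,}
\begin{equation}
m_z-\sqrt{1-b^2}\to0,\qquad m_x-b\to0,\qquad\mbox{\em and hence}\qquad \frac{B_R}{(2S-1)K}\to1 .
\end{equation}

\pf Set $K=1$ and first let $B\le B_1$. We take the limits in the order $L\to\infty$, $h\to0$, $J\to\infty$. Put $e=\la H_\Lambda\ra/|\Lambda|$ and $f_0=-B_K(1+b^2)/4$. A uniform product state shows that $f\le f_0$. The entropy is at most $\tau\la H_\Lambda\ra/2+\ln\Tr e^{-\tau H_\Lambda/2}$. Since $T\tau\le1$, Lemma 1(b) gives
\begin{equation}
f_0\ge f\ge e/2+\la H'\ra/|\Lambda|-o(1). \label{free}
\end{equation}

Let $M^x,M^z$ be the averages of $\sigma^x,\sigma^z$ over a square $U$ of side $r$. The operators
\[
O_1=1+2/|U|-(M^x)^2-(M^z)^2,\qquad O_2=(M^x-b)^2
\]
are nonnegative. For $w\ne v$ we have $|\la\sigma_v^z\sigma^z_{v'}\ra-\la\sigma_v^z\sigma_w^z\ra|\le C\la1-P_{v'w}\ra^{1/2}$. Averaging over $U$, using Lemma 1(a) and completing the square, we obtain
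\begin{equation}
\la H'\ra/|\Lambda|\ge f_0+\frac{B_K}4\la O_1+O_2\ra-C\big(r\sqrt{e/\lambda}+r^{-2}+h\big). \label{local}
\end{equation}
By (\ref{free}), $e$ is bounded. The choice $r=\lceil\lambda^{1/4}\rceil$ in (\ref{local}) then shows that $e\to0$ and $f-f_0\to0$. Since $B_1<B_K$ is arbitrary, concavity gives $m_x\to b$ for $B<B_K$. The convergence is uniform in $B\ge0$, because $m_x$ is nondecreasing and at most 1.

Next take $U=Q$. As $e\to0$, (\ref{free}) and (\ref{local}) give $\la O_1+O_2\ra\to0$. Both operators are bounded, so $\la[(M^z)^2-(1-b^2)]^2\ra\to0$. The imaginary-time correlation function of $M^z$ is convex. Hence, for $0\le t\le\tau$,
\[
\E\big(M^z(t)-M^z(0)\big)^2\le t\,\la[M^z,[{\cal H},M^z]]\ra\le C\tau\Big(\frac1{|Q|}+\frac{\lambda R}{|Q|^2}\Big)\to0 .
\]
The average of the spins over $Q\times I$ is $u+\zeta$, where $\zeta$ is the contribution of the ghost-free clusters. We have just shown that $(u+\zeta)^2-(1-b^2)\to0$ in probability. Given the clusters, $\zeta$ is symmetric, so the same holds with $u-\zeta$. Subtracting gives $u\zeta\to0$. Lemma 4 now implies $\zeta\to0$, and so $u-\sqrt{1-b^2}\to0$ in probability. The magnetization equals $\E u$, which proves the claim for $B\le B_1$. Theorem 1 covers the remaining fields as $B_1\to B_K$.\done

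Thus the film stays ordered up to $(1-o(1))(2S-1)K$, even at temperatures far above $K$. In this regime any jump in the magnetization curves, such as the one found with the Anderson--Callen decoupling \cite{PPS,FK}, must tend to zero.

For strong anisotropy the outcome is different. The field has to compete with $J$ through the single-ion tunnel splitting, which is of order $K(B/K)^{2S}$ \cite{Gar}.

\head{Theorem 3.} {\em There are $C,c>0$, depending only on $S$, such that}

\smallskip
{\em (a) $m_z=0$ at all temperatures if $B\ge CK(J/K)^{1/(2S)}$;}

{\em (b) $m_z>0$ if $J\le cK$, $T\le cJ$ and $B\le cK(J/K)^{1/(2S)}$.}

\pf (a) By Theorem 1 we may assume $B\le B_K$. Given $\omega$, (F1) bounds the probability of reaching a ghost mark by that for independent cuts, links and ghost marks of rates $B/2$, $K$ and $h$. Replacing each swap by a link only adds connections, and it makes this probability increasing in the swaps. By (F1) we may then take the swaps to be Poisson of rate $J$.

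The cuts and on-site links of one site have total rate $\Gamma\le CK$. Starting from any time, group them into consecutive sets of $N$. With probability $N!\,(B/2\Gamma)^N$ a group consists of one cut on each of the $N$ lines, and such a group blocks all connections along the site. The mean time to the first blocking group is therefore $t_0\le CK^{N-1}/B^N$. The cluster of a point within its own site has mean volume at most $2Nt_0$, and it meets on average at most $12N^2Jt_0$ swaps. If this number is below one, the exploration of the full cluster is dominated by a subcritical branching process. The mean cluster volume is then bounded, and the magnetization is $O(h)$.

(b) Use one layer and the time interval $(0,t_1)$, where $t_1=a/J\le\beta$ and $a$ is a large constant. By (F1) we may take independent cuts, links and ghost marks of rates $B$, $K/2$ and $h/2$. We may also place the swaps between Poisson processes $\omega_-\subset\omega\subset\omega_+$ of rates $J/4$ and $J$.

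On each site, divide time into successive minimal intervals that contain a link for every pair. Their lengths are independent, with exponential tails on the scale $1/K$. A {\em defect} is a cut or a swap of $\omega_+$ at the site. Call the site regular if its intervals are shorter than $t_1/10$, and no three consecutive intervals contain either $N$ defects or a swap together with another defect. By a union bound, a site is irregular with probability at most
\[
Ca\,\frac KJ\Big(\frac BK\Big)^N+Ca\,\frac{B+J}K+CKt_1e^{-cKt_1}.
\]
For fixed $a$, this is as small as we wish if the constant in (b) is small enough.

On a regular site, any two consecutive intervals have a constituent without a defect. Successive such constituents are linked in their common interval, so they form a connected backbone. At a swap in the middle third of $(0,t_1)$, the constituent involved is linked to the backbone in both adjacent intervals. Such a swap therefore joins the backbones of two regular sites. Each bond has a swap of $\omega_-$ in the middle third with probability at least $1-e^{-ca}$. The regularity events have a finite range of dependence, and the events in $\omega_-$ are independent. The Peierls argument gives, with probability bounded below, a cluster whose volume diverges with $L$. Hence $m_z>0$.\done

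Theorems 2 and 3 answer, in the two limits, the question of accuracy raised in Ref.~\cite{FK}. The saturated value $(2S-1)K$ of the rotated-frame theories is always an upper bound for $B_R$, and it is asymptotically exact for $K\ll J$. For $K\gg J$ it is too large by a factor of order $(K/J)^{1/(2S)}$, even when the anisotropy terms are not decoupled.

Some questions remain open. We have not computed a rate in Theorem 2 or optimized the constants in Theorem 3, so for intermediate values such as $K=0.5J$ we have only the upper bounds. The same is true at temperatures comparable with the Curie temperature, which is expected to be of order $J/\ln(J/K)$ for weak anisotropy. The restriction on $T$ in Theorem 2 comes from the entropy estimate in Lemma 1(b). Finally, our results do not decide whether the transition is continuous at fixed $K/J$.

\end{document}
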